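\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[Overtwisted monodromies via three-braids]{Overtwisted monodromies on the four-punctured sphere via three-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of Park's classification of the tight reducible monodromies on the four-punctured sphere. Collapsing three boundary components turns a monodromy into a three-braid. In the first part, we show that the monodromy is overtwisted whenever this braid is spelled by a word of a simple form, and this accounts for every overtwisted reducible monodromy. In the second part, we apply the method to Park's two pseudo-Anosov families. We recover the second family with one hypothesis removed. We recover the first apart from an explicit subfamily, for which the original argument appears to be incomplete.
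\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An open book determines a contact structure up to isotopy \cite{TW,Gir}, and we call its monodromy tight or overtwisted accordingly. Tight monodromies are right-veering \cite{HKM07}. The converse holds when the page is a pair-of-pants or a once-punctured torus \cite{Bal,HKM09}. It fails for the four-punctured sphere $\Sigma=\Sigma_{0,4}$, by examples of Lekili \cite{Lek}, Lisca \cite{Lis} and Ito--Kawamuro \cite{IKvis}.

Those examples are reducible, and Park has since settled the whole reducible case \cite[Theorem 1.2]{Park}. Let $a_i$ be a curve parallel to the boundary component $B_i$ of $\Sigma$, let $\gamma$ be an essential curve, and consider
\begin{equation}\label{eq:reducible}
f=\tau_{a_1}^{n_1}\tau_{a_2}^{n_2}\tau_{a_3}^{n_3}\tau_{a_4}^{n_4}\tau_\gamma^{n_\gamma},\qquad n_1,\dots,n_4,n_\gamma\in\mathbb Z.
\end{equation}

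\begin{theorem}[Park]\label{thm:main}
The monodromy \eqref{eq:reducible} is tight exactly when at least one of the following holds:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\min_i n_i\ge 2$;
\item $\min_i n_i\ge\max\{-n_\gamma,0\}$.
\end{enumerate}
\end{theorem}

The hard case is overtwistedness when $\min_i n_i=1$ and $n_\gamma\le-2$. Park obtains it from a movie presentation of a transverse overtwisted disk. The movie follows a path in the Farey tessellation, in two stages, and is arranged to realize the fractional Dehn twist coefficient (FDTC) at each of the four binding components.

The present paper has two parts. Part 1 is a short proof of Theorem \ref{thm:main}. Collapsing $B_1,B_2,B_3$ to points turns any monodromy $f$ into a pure three-braid $\bar f$. In terms of the Artin generators, put
\[
\sigma=\sigma_2,\qquad \tau_b=\sigma_1^2,\qquad \tau_d=\sigma_2\sigma_1^2\sigma_2^{-1}.
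\]

\begin{theorem}\label{thm:criterion}
Let $f\in\mathrm{Mod}(\Sigma,\partial\Sigma)$. Suppose $\bar f$ is conjugate to a word in the letters $\tau_b,\ \tau_b^{-1},\ \tau_d,\ \tau_d^{-1},\ \sigma^{-1}$ in which $\sigma^{-1}$ appears at least once and $\tau_d$ appears at most once. Then $f$ is overtwisted.
\end{theorem}

In the hard case above, the word is $\tau_b\tau_d\sigma^{-2(|n_\gamma|-1)}$. To prove Theorem \ref{thm:criterion} we carry two arcs through the word, one letter at a time. Three observations replace the bookkeeping. The twisting about $B_2$ and $B_3$ can be ignored, because each of them is at some moment free of arcs. The twisting about $B_1$ is absorbed by taking parallel copies of one arc, and their number never has to be computed. Finally, the surface swept out need not be identified, since a count shows that it violates the Bennequin--Eliashberg inequality.

The framework is Ito and Kawamuro's theory of open book foliations \cite{IKobf}. Moving an arc to the right through disjoint arcs is an idea of Honda--Kazez--Mati\'c \cite[Lemma 5.2]{HKM07}. Its realization by positive saddles comes from \cite{IKvis}, and a version for arc systems is in \cite{IKtwist}. The use of several parallel arcs, each forming one negative saddle with a single further arc, is Park's. For tightness in case (i), Park quotes \cite{IKplanar}; we include a direct argument with Reeb orbits.

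Part 2, which is not needed for Theorem \ref{thm:main}, concerns the pseudo-Anosov families of \cite[Theorems 3.6 and 3.9]{Park}. We prove the second of these theorems without its extra bound on an FDTC, which answers \cite[Remark 3.13]{Park}. We prove the first except for the monodromies listed in Remark \ref{rem:gap}, which we leave open. We do not revisit Lekili's theorem on the Heegaard Floer invariant, which is also reproved in \cite{Park}.

\subsection*{Conventions}
Mapping classes are composed from right to left, and $\tau$ denotes a right-handed Dehn twist. The open book $Y(f)$ is $\Sigma\times[0,1]$ with $(p,1)$ glued to $(f(p),0)$ and with $\{p\}\times[0,1]$ collapsed for each $p\in\partial\Sigma$.

\part{Reducible monodromies}

\section{Curves, arcs, and braids}\label{sec:braids}

View $\Sigma$ as a disk with outer boundary $B_4$ and three holes. Collapsing the holes $B_1,B_2,B_3$ gives a disk $D$ with marked points $z_1,z_2,z_3$, placed from left to right on a horizontal line. The generator $\sigma_i$ is the right-handed (counterclockwise) half twist about the segment $[z_i,z_{i+1}]$. Let $b$ and $c$ be the round curves enclosing $\{z_1,z_2\}$ and $\{z_2,z_3\}$, and let $d=\sigma(b)$. This agrees with the notation of the introduction. The twist $\tau_{a_4}$ becomes the central braid $\Delta^2$, and
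\begin{equation}\label{eq:lantern}
\tau_c=\sigma^2,\qquad \tau_d=\sigma_1^{-1}\sigma^2\sigma_1,\qquad \Delta^2=\tau_b\tau_d\sigma^2 .
\end{equation}

Let $x\in\partial D$ be the point directly below $z_3$. A \emph{ray} is an embedded arc from $x$ to $z_2$ or $z_3$, and a \emph{leash} is an embedded arc from $z_1$ to $z_2$ or $z_3$. Their interiors avoid $\partial D$ and the marked points. A \emph{pair} consists of a ray and a leash with disjoint interiors, taken up to isotopy. We allow three moves on pairs. In each of them, the interior of the new arc must miss both of the old arcs.
\begin{itemize}
\item A \emph{leash move} replaces the leash by another leash.
\item A \emph{ray move} replaces the ray by one which leaves $x$ to its right.
\item A \emph{sweep} replaces the ray by one which leaves $x$ to its left. Here the two rays and the leash must end at the same point, and the rays must bound a bigon which contains the leash and does not contain the remaining marked point.
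\end{itemize}
Braids fixing $z_1$ take moves to moves of the same kind. The \emph{standard pair} $(\xi,\eta)$ consists of the segments $\xi=[x,z_3]$ and $\eta=[z_1,z_2]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick] (2,-1.4)--(2,0);
\draw[thick] (0,0)--(1,0);
\draw[thick,dashed] (2,-1.4) .. controls (3.2,0) and (2.2,1.2) .. (1,0);
\draw[thick,dashed] (0,0) .. controls (0.6,-0.6) and (1.4,-0.6) .. (2,0);
\foreach \p in {(0,0),(1,0),(2,0),(2,-1.4)} \fill \p circle (1.8pt);
\node[left] at (0,0) {$z_1$};
\node at (0.95,0.27) {$z_2$};
\node at (2,0.22) {$z_3$};
\node[below] at (2,-1.4) {$x$};
\node at (0.45,0.2) {$\eta$};
\node at (1.8,-0.9) {$\xi$};
\node at (0.9,-0.72) {$\sigma\eta$};
\node at (2.8,0.4) {$\sigma\xi$};
\begin{scope}[xshift=5.6cm]
\draw (-1,-1.4)--(1.2,-1.4) (-1,1)--(1.2,1);
\draw (0,-0.2) circle (0.15);
\draw[thick,->] (0,-0.05)--(0,1);
\draw[thick,->] (0.7,-1.4)--(0.7,1);
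\draw[dashed] (0.7,-0.9) .. controls (-1,-0.9) and (-1,0.5) .. (0,0.5);
\node at (-0.88,-0.2) {$\rho$};
\node at (0.4,-0.35) {\small$B_1$};
\node at (1.65,-0.2) {$\leadsto$};
\end{scope}
\begin{scope}[xshift=8.9cm]
\draw (-1,-1.4)--(1.2,-1.4) (-1,1)--(1.2,1);
\draw (0,-0.2) circle (0.15);
\draw[thick,->] plot[smooth,tension=0.7] coordinates {(0.7,-1.4) (0.4,-1.05) (-0.4,-0.85) (-0.75,-0.2) (-0.2,0.55) (0,1)};
\draw[thick,->] plot[smooth,tension=0.7] coordinates {(0,-0.05) (-0.15,0.15) (-0.4,-0.2) (0,-0.6) (0.55,-0.1) (0.7,1)};
\end{scope}
\end{tikzpicture}
\caption{Left: the standard pair and its image under $\sigma$. Right: one of the band moves that realize a sweep.}
\label{fig:moves}
\end{figure}

\begin{lemma}\label{lem:word}
Suppose $\bar f$ equals a word as in Theorem \ref{thm:criterion}. Then a sequence of moves takes $(\xi,\eta)$ to $\bar f^{-1}(\xi,\eta)$. It uses all three kinds of move but only one sweep, and each of $z_2,z_3$ is missed by some pair in the sequence.
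\end{lemma}

\begin{proof}
Inserting $\tau_d\tau_d^{-1}$ if necessary, write $\bar f^{-1}=g_1\cdots g_r$ with letters $g_j\in\{\tau_b^{\pm1},\tau_d^{\pm1},\sigma\}$, exactly one of which is $\tau_d^{-1}$. Since $\bar f$ is pure, $\sigma$ appears at least twice. We first connect $(\xi,\eta)$ to its image under each letter.

The letters $\tau_b^{\pm1}$ fix the standard pair.

The ray $\sigma\xi$ passes to the right of $z_3$ and over it to $z_2$. The leash $\sigma\eta$ passes under $z_2$ to $z_3$. See Figure \ref{fig:moves}. Thus
\begin{equation}\label{eq:sigma}
(\xi,\eta)\to(\sigma\xi,\eta)\to(\sigma\xi,\sigma\eta)
\end{equation}
is a ray move followed by a leash move, and the middle pair misses $z_3$.

The curve $d$ bounds a neighborhood of $\sigma\eta$ and meets $\xi$ once. So $\tau_d$ fixes $\sigma\eta$, and each ray $\tau_d^{\pm1}\xi$ bounds with $\xi$ a bigon containing $\sigma\eta$ but not $z_2$. Consider
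\[
(\xi,\eta)\to(\xi,\sigma\eta)\to(\tau_d^{\pm1}\xi,\sigma\eta)\to(\tau_d^{\pm1}\xi,\tau_d^{\pm1}\eta).
\]
The first step is a leash move. So is the last, being the image under $\tau_d^{\pm1}$ of the first step reversed. The middle step is a ray move for $\tau_d$ and a sweep for $\tau_d^{-1}$.

Now apply $g_1\cdots g_{j-1}$ to the sequence for $g_j$, and concatenate over $j$. The letter $\sigma$ exchanges $z_2$ and $z_3$, and the other letters fix them. Hence one occurrence of $\sigma$ supplies a pair missing $z_3$, and the next supplies a pair missing $z_2$.
\end{proof}

\section{Overtwistedness}\label{sec:ot}

An \emph{arc system} is a finite set of disjoint, oriented, properly embedded arcs in $\Sigma$, up to isotopy fixing $\partial\Sigma$. We use two operations on arc systems.
\begin{itemize}
\item A \emph{shift} replaces one arc $\delta$ by an arc $\delta'$ which has the same initial point, leaves it to the right of $\delta$, and is otherwise disjoint from the system.
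\item A \emph{band move} is surgery along an arc $\rho$ which joins the left sides of two different arcs and otherwise misses the system. Each new arc begins as one of the old arcs, follows $\rho$, and ends as the other.
\end{itemize}

Let $F\subset Y(f)$ be a connected oriented surface whose boundary is non-empty and positively transverse to the pages. Suppose $F$ meets the binding transversely, in $e_+$ positive and $e_-$ negative points. Suppose also that its tangencies with the pages are saddles on distinct pages, and that the orientations agree at $h_+$ of them and disagree at $h_-$ of them. By \cite[Propositions 2.11 and 3.2]{IKobf},
\[
\chi(F)=(e_++e_-)-(h_++h_-),\qquad \mathrm{sl}(\partial F,[F])=-(e_+-e_-)+(h_+-h_-).
\]
In a tight contact manifold $\mathrm{sl}(\partial F,[F])+\chi(F)\le0$ \cite{Eli92}. Therefore
\begin{equation}\label{eq:BE}
e_-\le h_-\qquad\text{if $f$ is tight.}
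\end{equation}

\begin{lemma}\label{lem:count}
Suppose a system $\Gamma$ of $e$ arcs is taken to $f^{-1}(\Gamma)$ by shifts and fewer than $e$ band moves, with at least one shift at each initial point. Then $f$ is overtwisted.
\end{lemma}

\begin{proof}
Let $W$ be the set of all terminal points that occur. At each stage, give every point of $W$ not currently in use a \emph{hair}, that is, a short arc directed to it from a free end in the interior of $\Sigma$.

A shift from $\delta$ to $\delta'$ can now be realized by a surgery. Stretch the hair at the terminal point of $\delta'$ backwards along $\delta'$, almost to the initial point. Join the right side of $\delta$ to the right side of the hair by a short arc passing around the free end. Surgery along this arc produces $\delta'$, together with an arc from the free end to the terminal point of $\delta$. We shrink the latter to a hair.

Perform all the operations in turn as $t$ runs through $[0,1]$. The last frame is $f^{-1}$ of the first, so the arcs and hairs trace out a compact embedded surface in $Y(f)$. Co-orient it towards the left of the arcs. It meets the binding negatively at the $e$ initial points and positively along $W$. Its boundary is traced by the free ends and is positively transverse to the pages. It has one saddle for each surgery.

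The surgery arc of a shift lies just below its saddle, and on the negative side of the surface. The positive normal at that saddle therefore points in the direction of increasing $t$, so the saddle is positive. Hence there are fewer than $e$ negative saddles, and some component $F$ has $e_->h_-$. This component contains an initial point, hence a shift, hence a free end. So $\partial F\neq\emptyset$, and \eqref{eq:BE} shows that $f$ is overtwisted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Conjugating $f$ by a diffeomorphism of $\Sigma$, we may assume that $\bar f$ equals the given word. Let $n\ge1$ be an integer, to be chosen below. Fix $n$ initial points on $B_4$ near $x$, and one on $B_1$. A \emph{lift} of a pair is an arc system with these initial points, consisting of $n$ parallel copies of the ray and one copy of the leash. Start with a lift $\Gamma$ of $(\xi,\eta)$ and follow the sequence of Lemma \ref{lem:word}.

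\emph{Lifting the moves.} A ray move is realized by $n$ shifts, taking the copies in order from right to left. A leash move is realized by one shift, in which the new arc turns right in a collar of $B_1$ until it reaches the direction of the new leash.

The sweep is realized by $n$ band moves. Draw its bigon with $x$ at the bottom and the leash running straight up from $B_1$, so that the copies of the old ray pass to the right of $B_1$. Let $\rho$ start on the leftmost copy below $B_1$, pass to the left of $B_1$, and end on the left side of the leash, as in Figure \ref{fig:moves}. The band move along $\rho$ turns this copy into a copy of the new ray. Its only effect on the leash is to twist it once to the left around $B_1$ and to move its terminal point one place to the right. So we can repeat with the next copy, and so on.

We arrive at a lift $\Gamma'$ of $\bar f^{-1}(\xi,\eta)$. Since $f^{-1}(\Gamma)$ lifts the same pair, we may assume that the two agree outside collars of $B_1$, $B_2$ and $B_3$.

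\emph{Closing up at $B_1$.} Near $B_1$, the system $\Gamma'$ differs from $f^{-1}(\Gamma)$ by a power of $\tau_{a_1}$. The number $n$ affects this power only through the $n$ left twists of the sweep. So the power is $K-n$, with $K$ independent of $n$. We can raise $K$ by one by beginning with an extra shift, which takes the leash once to the right around $B_1$ and then alongside itself. We may thus assume $K\ge1$, and we choose $n=K$.

\emph{Closing up at $B_2$ and $B_3$.} Now $f^{-1}(\Gamma)=\psi_2\psi_3(\Gamma')$, where $\psi_i$ is a diffeomorphism supported in a collar of $B_i$ and allowed to move the points of $B_i$. By Lemma \ref{lem:word}, there is a stage at which no arc ends on $B_i$. The system at that stage can be taken disjoint from the collar, so it is fixed by $\psi_i$. Replace everything after that stage by its image under $\psi_i$. The result is still a sequence of shifts and band moves starting from $\Gamma$. After doing this for $i=2$ and $i=3$, the sequence ends at $f^{-1}(\Gamma)$.

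We have used $n+1$ arcs and $n$ band moves, and every arc has been shifted. Lemma \ref{lem:count} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first treat condition (i). The following is a special case of \cite[Corollary 1.2]{IKplanar}. The method of proof is standard; compare \cite{CH}.

\begin{proposition}\label{prop:tight}
If every $n_i\ge2$, then the monodromy \eqref{eq:reducible} is tight.
\end{proposition}

\begin{proof}
The curve $\gamma$ cuts $\Sigma$ into pairs-of-pants $P_\pm$. Choose a $1$-form $\beta$ with $d\beta>0$ which equals $s\,d\theta$, in oriented collar coordinates $(s,\theta)$, near $\gamma=\{s=0\}$ and near each $B_i=\{s=1/n_i\}$. Here all angles lie in $\mathbb R/\mathbb Z$. Such a form exists because the prescribed integral over each $\partial P_\pm$ is positive.

The mapping torus of $\tau_\gamma^{n_\gamma}$ is obtained by gluing $P_-\times S^1_\varphi$ to $P_+\times S^1_\varphi$ along $T=\gamma\times S^1$, by a shear $\theta\mapsto\theta+\ell\varphi$ with $|\ell|=|n_\gamma|$. Put $\alpha=\beta+d\varphi$ on each half. Near $T$ this reads $s\,d\theta+v(s)\,d\varphi$, where $v(s)=1+\ell\max\{s,0\}$. Smooth $v$ in a tiny interval about $0$, preserving the contact condition $v-sv'>0$.

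Near $B_i\times S^1$, set $r^2=1/n_i-s$ and $\omega=\theta+n_i\varphi$. Then
\[
\alpha=(1/n_i-r^2)\,d\omega+n_ir^2\,d\varphi .
\]
So $\alpha$ descends to a smooth contact form when we collapse the circles $\{r=0,\ \omega=\text{const}\}$. This filling adds $n_i$ right-handed twists about $a_i$, so it yields $Y(f)$. The form $\alpha$ is positive on the binding and $d\alpha$ is positive on the pages, so $\ker\alpha$ is the supported contact structure.

The $\varphi$-circles give each side of $T$ a Seifert fibration over a disk with two exceptional fibers, of multiplicities $n_i\ge2$. Hence $T$ is incompressible, and all fibers have infinite order in $\pi_1(Y(f))$. Every closed Reeb orbit either covers a fiber, or lies in a torus parallel to $T$ and winds positively in $\varphi$. None of these is contractible. By Hofer's theorem \cite{Hof}, every Reeb field on a closed overtwisted $3$-manifold has a contractible closed orbit. So $f$ is tight.
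\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a diffeomorphism of $\Sigma$, we may assume that $n_4=\min_i n_i$, that $\gamma=b$ if $n_\gamma\ge0$, and that $\gamma=c$ if $n_\gamma<0$.

If (i) holds, apply Proposition \ref{prop:tight}. If (ii) holds, then $f$ is a product of positive twists. This is clear for $n_\gamma\ge0$. For $n_\gamma<0$, the lantern relation $\tau_{a_1}\tau_{a_2}\tau_{a_3}\tau_{a_4}=\tau_b\tau_d\tau_c$ gives, as in \cite{Lek},
\[
f=(\tau_b\tau_d)^{|n_\gamma|}\prod_i\tau_{a_i}^{n_i+n_\gamma}.
\]
Such a monodromy is Stein fillable \cite{Gir}, and hence tight \cite{Eli90}.

Suppose neither condition holds, so that $n_4\le1$ and $n_4<\max\{-n_\gamma,0\}$. By \eqref{eq:lantern},
\[
\bar f=\Delta^{2n_4}\tau_\gamma^{n_\gamma}=
\begin{cases}
(\sigma^{-2}\tau_d^{-1}\tau_b^{-1})^{|n_4|}\,\tau_b^{n_\gamma}&\text{if }n_4<0,\ n_\gamma\ge0,\\
(\sigma^{-2}\tau_d^{-1}\tau_b^{-1})^{|n_4|}\,\sigma^{-2|n_\gamma|}&\text{if }n_4\le0,\ n_\gamma<0,\\
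\tau_b\tau_d\,\sigma^{-2(|n_\gamma|-1)}&\text{if }n_4=1,\ n_\gamma\le-2.
\end{cases}
\]
These cases are exhaustive, and Theorem \ref{thm:criterion} applies in each.
\end{proof}

\part{Pseudo-Anosov monodromies}

\section{Continued fractions and braid words}

Write $R=\sigma_1$ and $L=\sigma^{-1}$. The assignment
\[
R\mapsto\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad L\mapsto\begin{bmatrix}1&0\\1&1\end{bmatrix}
\]
defines a homomorphism from the braid group to $\mathrm{PSL}(2,\mathbb Z)$, with kernel generated by $\Delta^2$. The image of $\bar f$ is the matrix $\pi(f)$ of \cite{Park}. Park's families consist of monodromies with minimum FDTC $1$. The hyperelliptic involutions permute the $B_i$ transitively without changing $\pi(f)$, so we may assume that this minimum is attained at $B_4$.

We use two standard facts about FDTCs \cite{IKfdtc}. A boundary twist raises the FDTC by $1$. Also, the FDTC is $0$ if one essential arc is sent weakly to the left and another weakly to the right.

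\begin{theorem}\label{thm:pA}
Suppose $f$ has FDTC $1$ at $B_4$ and $\pi(f)=\pm\left[\begin{smallmatrix}p'&q'\\p&q\end{smallmatrix}\right]$, with non-negative entries and $p>q$. Write
\[
-p/q=r_0-1/(r_1-\cdots-1/r_k),\qquad r_j\le-2.
\]
Then $f$ is overtwisted in each of the following cases.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $k$ is even, $r_j=-2$ for all odd $j$, some $r_j\ne-2$, and one of the following holds:
\begin{enumerate}[label={\normalfont(a\arabic*)}]
\item $r_0\le-3$, or $r_k\le-3$, or some $r_j\le-4$, or $p'<p$;
\item the FDTC $n$ at $B_1$ satisfies $1\le n\le\sum_j(|r_j|-2)$.
\end{enumerate}
\item $k$ and $r_0$ are odd, $r_1\le-4$, and $r_j=-2$ for all even $j\ge2$.
\item $k=1$, $r_1=-3$, and $r_0\le-5$ is odd.
\end{enumerate}
\end{theorem}

Cases (b) and (c) contain \cite[Theorem 3.9]{Park}, where (c) carries an additional bound on a second FDTC.

\begin{proof}
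Put $m_j=|r_j|-2\ge0$ and
\[
M=L\,\big(L^{m_k}RL^{m_{k-1}}R\cdots RL^{m_0}\big)\,L .
\]
Right multiplication by $L^{-1}RL^{m+1}$ takes a row $(u,v)$ to $((m+2)u-v,\,u)$. By induction on $k$, the matrix of $M$ has bottom row $(p,q)$. So $\pi(f)$ is the matrix of $w=R^tM$ for some integer $t$. Since $M$ begins with $L$, its top row is entrywise at most its bottom row. Hence $t\ge0$, and $t=0$ if $p'<p$.

The ray $\xi$ is fixed by $R$ and sent to the left by $L$. The segment $[x,z_1]$ is fixed by $L$ and sent to the right by $R$. Thus $w$ has FDTC $0$, and $\bar f=\Delta^2w$. In particular $w$ is pure. Since $\Delta^2L^2=\tau_b\tau_d$, Theorem \ref{thm:criterion} applies whenever
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{$w$ is conjugate to a word in $\tau_b$, $\tau_d^{-1}$ and $L$ with at least three letters $L$, two of which are cyclically adjacent.}
\end{equation}

In case (a), the letters $R$ in $M$ come in pairs $R^2=\tau_b$. So $M$ fixes $z_1$, and purity forces $t$ to be even. Thus $w$ is a word in $\tau_b$ and $L$, with $N=2+\sum m_j\ge3$ letters $L$. Each alternative in (a1) makes two of them cyclically adjacent, so \eqref{eq:star} holds.

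In cases (b) and (c) we have $w=R^tURL^{m_0+1}$, where $m_0+1$ is even and
\[
U=L\,\big(L^{m_k}R^2L^{m_{k-2}}R^2\cdots R^2L^{m_1}\big).
\]
As $U$ fixes $z_1$, purity forces $t$ to be odd. By \eqref{eq:lantern}, $R^{-1}L^2R=\tau_d^{-1}$. So an even power of $L$ flanked by two positive odd powers of $R$ is a word in $\tau_b$ and $\tau_d^{-1}$. In case (b), $w$ is conjugate to $U\cdot(RL^{m_0+1}R^t)$ with $m_1\ge2$. In case (c), $w=(R^tL^2R)\cdot L^{m_0+1}$ with $m_0+1\ge4$. Both satisfy \eqref{eq:star}.

It remains to treat (a2), where $1\le n\le N-2$. This time collapse only $B_2$ and $B_3$, and read $w$ on the resulting surface as a word in $\tau_b$ and $L$. It has FDTC $0$ at $B_1$. Indeed, $\eta$ is fixed by $\tau_b$ and sent to the left by $L$, while an arc from $B_1$ to $B_4$ missing $c$ is fixed by $L$ and sent to the right by $\tau_b$. So on this surface
\[
f^{-1}=\tau_{a_4}^{-1}\tau_{a_1}^{-n}w^{-1}.
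\]

Take $n$ parallel copies of $\xi$ and one of $\eta$, and carry them through the word $w^{-1}$ one letter at a time, as before. The letters $\tau_b^{-1}$ fix these arcs. At each of the first $n$ letters $\sigma$, use the following step in place of \eqref{eq:sigma}. Join the leftmost copy of $\xi$ to the upper side of $\eta$ by an arc passing to the left of $B_1$ and over it. The band move along this arc produces $\tau_{a_4}^{-1}\sigma\xi$ and $\tau_{a_1}^{-1}\sigma\eta$. Then shift the other copies to $\sigma\xi$. Outside a collar of $B_4$ the copies are parallel again, and the one just used has become the rightmost. After $n$ such steps, each copy has acquired one twist $\tau_{a_4}^{-1}$ and the leash has acquired $\tau_{a_1}^{-n}$.

At least two letters $\sigma$ remain, and for these we use the shifts given by \eqref{eq:sigma}. They add no twist about $B_1$, and they leave each of $B_2,B_3$ free of arcs at some stage. We can therefore close up at $B_2$ and $B_3$ as in Section \ref{sec:ot}. There are $n+1$ arcs and $n$ band moves, so Lemma \ref{lem:count} applies.
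\end{proof}

\begin{remark}\label{rem:gap}
Theorem 3.6 of \cite{Park} asserts case (a), for minimum FDTC $1$, without assuming (a1) or (a2). The monodromies it includes and Theorem \ref{thm:pA} omits are those with $r_0=r_k=-2$, every $r_j\in\{-2,-3\}$ and $p'>p$, whose FDTC at $B_1$ exceeds the number of entries $r_j=-3$. All of them are pseudo-Anosov. Their FDTC at $B_1$ is at least $3$, because $N$ is even by purity.

We have not proved that these monodromies are overtwisted, and the argument in \cite{Park} does not appear to cover them. In the notation of that paper, the FDTC in question is $n_3$, and Stage 1 of the movie forms negative saddles among the arcs $\eta,\xi_2,\dots,\xi_{n_3}$. Beforehand, exactly one of these arcs ends on the component called $B_1$ there. Afterwards, $n_3-1$ of them are said to end on it. Such saddles only permute the terminal points, so the step can be carried out as written only when $n_3\le2$.
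\end{remark}

\begin{question}
Suppose $\bar f=\Delta^2(\tau_b\sigma^{-1})^4$ and the FDTCs of $f$ at $B_1$, $B_2$ and $B_3$ are large. Is $f$ tight?
\end{question}

\end{document}
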